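\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{A series test for extinction in an arbitrary set\\ for branching random walks on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
\noindent{\bf Abstract }--
We determine which subsets of $\Z^d$ a supercritical branching random walk visits infinitely often. Let $Z_n(A)$ count the individuals of generation $n$ in $A$, and let $w(A)=\sum_{n\ge1}\E[Z_n(A)]/n$. For an irreducible walk of finite range satisfying the $L\log^2L$ condition, extinction in $A$ is certain if $w(A)<\infty$, and almost surely coincides with global extinction if $w(A)=\infty$. More precisely, the probability of ever visiting $A$ is comparable to $w(A)\log(1+1/w(A))$, uniformly over all sets $A$. The estimate and the criterion for certain extinction extend to reducible walks, and hence to space-time sets, provided no face of the step set is critical. Neither this condition nor the moment condition can be dropped. We apply the results to intersections of independent walks and to extremal individuals.
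}\end{quote}

\section{Introduction}

A Galton-Watson process with a countably infinite type set $\mathcal X$ may persist forever and yet abandon a given set of types. Let $Z_n(A)$ be the number of individuals of generation $n$ with type in $A\subseteq\mathcal X$, let $\P_x$ be the law of the process started from one individual of type $x$, and let
\[
q_x(A)=\P_x[\,Z_n(A)=0\text{ for all large }n\,],\qquad \vc q(A)=(q_x(A))_{x\in\mathcal X}.
\]
The choice $A=\mathcal X$ gives the \emph{global} extinction probability vector $\vc q$. In an irreducible process, every finite non-empty set gives the \emph{partial} extinction probability vector $\tilde{\vc q}$, and the mean progeny matrix $M$ decides whether $\tilde{\vc q}=\vc1$ \cite{BP,GM}.

Infinite sets are much less well understood. Braunsteins and Hautphenne \cite{BH} asked whether $M$ can be used to place $\vc q(A)$ relative to $\vc q$ and $\tilde{\vc q}$, and gave sufficient conditions for walks on a strip. It is now known that there may be uncountably many distinct vectors $\vc q(A)$ \cite{BZ}. There are general probabilistic conditions for two of them to differ \cite{BBHZ}, and survival in a set is preserved when the mean number of children is strictly increased \cite{Hut}. These results do not provide a test that can be evaluated on a given set. To our knowledge no such test has been available even for the most classical example, the supercritical branching random walk on $\Z^d$.

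For a single random walk the answer is Wiener's test \cite{IM}, and for critical branching random walk it is Zhu's test \cite{Zhu2}. Both are series of capacities. In the supercritical case, sets have been treated one family at a time. Half-lines at a fixed time lead to Bramson's logarithmic correction \cite{Br78,AR,HS}, and regions above suitably monotone curves to Hu's integral test \cite{Hu}, which builds on \cite{AS}. Complements of balls lead to the maximal displacement \cite{BG}, and distant balls to first passage times \cite{BlZ}.

In this paper we treat all sets at once, for walks of finite range. The answer involves no capacity. It is given by the additive set function
\begin{equation}\label{w}
w(A)=\sum_{n\ge1}\frac{\E_0[Z_n(A)]}{n}=\sum_{x\in A}\sum_{n\ge1}\frac{M^n(0,x)}{n}.
\end{equation}
Under the assumptions of Section~\ref{Crit}, we show that
\begin{itemize}
\item[\emph{(i)}] the probability of visiting $A$ is comparable to $w(A)\log(1+1/w(A))$, with constants that do not depend on $A$ (Theorem~\ref{hit});
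\item[\emph{(ii)}] extinction in $A$ is certain if and only if $w(A)<\infty$ (Theorem~\ref{test});
\item[\emph{(iii)}] independent irreducible walks share infinitely many sites if and only if an explicit series diverges (Corollary~\ref{inter}).
\end{itemize}
The works on special sets cited above allow unbounded steps, which we do not.

For the minimum of a real-valued walk, Addario-Berry and Reed \cite{AR} traced the factor $1/n$ to the cyclic rotations of a line of descent. We use this idea together with the barrier method of \cite{Br78}. The difficulty with an arbitrary set is that its points lie in different directions and generations, and each calls for its own barrier. We show that, once individuals are labelled by their step counts, every set of small weight contains a \emph{thin} subset carrying a fixed fraction of that weight, and that correlations are summable over any thin set (Lemma~\ref{thin}). This is carried out in Section~\ref{Reg}. Section~\ref{Ill} contains examples.

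We write $c$ and $C$ for positive constants that may change from line to line and never depend on the target set. The notation $a\asymp b$ means $cb\le a\le Cb$. Vectors are compared entrywise, $|z|$ is the sum of the entries of $z$, $\|x\|$ is the Euclidean norm, and $e_i$ is the $i$th unit vector.

\section{Preliminaries and notation}\label{Pre}

Fix distinct \emph{steps} $s_1,\dots,s_r\in\Z^d$ and a random vector $\vc N=(N_1,\dots,N_r)\in\N_0^r$ with means $m_i=\E N_i\in(0,\infty)$. The entries of $\vc N$ may be dependent. Each individual receives an independent copy of $\vc N$ and, if it is located at $x$, has $N_i$ children at $x+s_i$. Thus $M(x,x+s_i)=m_i$. The process starts from the origin unless stated otherwise. It is \emph{supercritical} if $\sum_im_i>1$, and \emph{irreducible} if the steps generate $\Z^d$ as a semigroup. Space-time sets are covered by passing to the reducible walk on $\Z^{1+d}$ with steps $(1,s_i)$.

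The line of descent of an individual is a word in the letters $1,\dots,r$. Its \emph{label} $z\in\N_0^r$ counts the occurrences of each letter, so that its generation is $|z|$ and its position is $\pi(z)=\sum_iz_is_i$. The expected number of individuals with label $z$, and the \emph{weight} of $z\neq0$, are
\[
g(z)=\frac{|z|!}{\prod_iz_i!}\prod_im_i^{z_i},\qquad \omega(z)=\frac{g(z)}{|z|}.
\]
We regard $g$ and $\omega$ as measures, so that $w(A)=\omega(\pi^{-1}(A)\setminus\{0\})$. For a set $B$ of labels, $\hat h(B)$ is the probability that some individual has its label in $B$.

Under $P_z$, the letters counted by $z$ are arranged in uniformly random order, and $\gamma_k$ is the label of the first $k$ of them. The expected number of individuals with label $z$ whose ancestral labels form a path in a set $\mathcal E$ is $g(z)P_z(\gamma\in\mathcal E)$. For $0\le x\le z$ we have
\begin{equation}\label{f}
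f_z(x):=P_z(x\in\gamma)=\frac{g(x)g(z-x)}{g(z)},
\end{equation}
and, given $x\in\gamma$, the two pieces of the path are independent with laws $P_x$ and $P_{z-x}$.

For $z\ne0$ let $p(z)=z/|z|$, let $\theta_i(z)=\log(p_i(z)/m_i)$ if $z_i>0$ and $\theta_i(z)=0$ otherwise, and let $H(z)=\theta(z)\cdot z$. We set $H(0)=0$. Observe that
\begin{equation}\label{mom}
\theta_i(z)\le C,\qquad \sum_ip_i(z)\,\theta_i(z)^{32}\le C .
\end{equation}

\begin{lemma}\label{basic}
Let $n=|z|\ge1$, $\theta=\theta(z)$ and $0\le x\le z$. Then
\begin{itemize}
\item[(i)] $(1+n)^{-r}e^{-H(z)}\le g(z)\le e^{-H(z)}$, $\ \theta\cdot x\le H(x)$, and $g(x)\le e^{-\theta\cdot x}$;
\item[(ii)] $g(x)\le Cg(z)e^{\theta\cdot(z-x)}$ if $|x|\ge n/2$;
\item[(iii)] under $P_z$, the joint law of the letters in any given set of at most $n/2$ places is bounded by $C$ times that of independent letters with law $p(z)$.
\end{itemize}
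\end{lemma}
\textbf{Proof:} Let $\mu_p(x)$ be the probability that $|x|$ independent letters with law $p$ have label $x$. With $p=p(z)$ we have $g(x)=e^{-\theta\cdot x}\mu_p(x)$. Part \emph{(i)} holds because $z$ maximises $\mu_p$ among the labels of length $n$, and $\mu_p(x)\le\mu_{p(x)}(x)\le1$.

Write $\mathrm{Po}(j;t)=e^{-t}t^j/j!$ and $k=|x|$, so that $\mu_p(x)=\prod_i\mathrm{Po}(x_i;kp_i)/\mathrm{Po}(k;k)$. Since $\mathrm{Po}(j;t)\le C(1+t)^{-1/2}$ and $\mathrm{Po}(j;j)\asymp(1+j)^{-1/2}$, we get $\mu_p(x)\le C\mu_p(z)$ for $k\ge n/2$. This is \emph{(ii)}. The density in \emph{(iii)}, at a word with label $y$, is $\mu_p(z-y)/\mu_p(z)\le C$. \qed

We also need ballot estimates that are uniform in the step law. They are of a classical type, but we allow any drift and a vanishing variance, so we give proofs. The use of optional stopping with Harris's inequality follows \cite{DSW}.

\begin{lemma}\label{rw}
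Let $S_k=X_1+\dots+X_k$ be a random walk with $\E X_1^4\le K$, $\E X_1^2\ge1/K$ and $\E X_1=\nu$. Let $b\ge0$, $\tau=\min\{k:S_k>b+K\log(1+k)\}$ and $\rho_n=\sqrt n+|\nu|n$. There is $C=C(K)$ such that
\begin{itemize}
\item[(i)] for $n\geq1$, $\P(\tau>n)\le C(1+b)/\rho_n$ if $\nu\ge0$, and $\P(\tau>n)\le C(1+b)\rho_n/n$ if $\nu\le0$;
\item[(ii)] $\sum_{k\ge0}\P(\min_{i\le k}S_i\ge-b,\ S_k\in I)\le C(1+b)$ for every interval $I$ of length one.
\end{itemize}
\end{lemma}
\textbf{Proof:} \emph{(i).} Let $b_n=b+K\log(1+n)$. On $\{\tau>n\}$ we have $S_n^-\le b_n-S_n$, so Wald's identity gives
\[
\E[S_n^-;\tau>n]+\nu\,\E(\tau\wedge n)\le \E[S_\tau;\tau\le n]+b_n\P(\tau>n).
\]
On $\{\tau=k\}$ we have $S_k\le b+Ck^{1/4}+(X_k-k^{1/4})^+$. Also $\E(X_k-k^{1/4})^+\le Kk^{-3/4}$, and $X_k$ is independent of $\{\tau\ge k\}$. The right-hand side is therefore at most $b+C\sum_{k=1}^nk^{-3/4}\P(\tau\ge k)$.

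Both $S_n^-$ and the indicator of $\{\tau>n\}$ decrease with the increments, so $\E[S_n^-;\tau>n]\ge\E S_n^-\,\P(\tau>n)$ by Harris's inequality. Moreover $\E S_n^-+\nu^+n\ge\frac12\E|S_n|\ge c\rho_n$ by H\"older's inequality, since $\E S_n^2\ge c\rho_n^2$ and $\E S_n^4\le C\rho_n^4$. Let $a_n=\max_{0\le k\le n}\sqrt{k+1}\,\P(\tau>k)\ge1$. Using $\P(\tau\ge k)\le\min(1,a_n/\sqrt k)$ we obtain
\begin{equation}\label{self}
c\rho_n\P(\tau>n)\le b+C\sqrt{a_n}+2\nu^-\sqrt n\,a_n .
\end{equation}
Applying this at all times up to $n$ shows that $c'a_n$ is bounded by the same right-hand side, for some $c'>0$. Hence $a_n\le C(1+b)$ whenever $\nu^-\sqrt n\le c'/4$. For $\nu\ge0$ we substitute this in \eqref{self}. For $\nu<0$ we use it at time $\min(n,\lfloor(c'/4\nu)^2\rfloor)$.

\emph{(ii).} Let $\mathcal U_\pm$ be the renewal measures of the weak ascending and descending ladder heights. Splitting the path at its minimum and using duality \cite[Ch.~XII]{Fel} bounds the sum by $\mathcal U_-([-b,0])\sup_I\mathcal U_+(I)$. By symmetry it suffices to show $\mathcal U_+(I)\le C$. H\"older's inequality gives $\E|X_1|\ge K^{-2}$. If $\nu\le-K^{-2}/2$, the total mass of $\mathcal U_+$ is at most $\sum_k\P(S_k\ge0)\le C$, by the fourth moment bound. Otherwise $\E X_1^+\ge K^{-2}/4$, so $\P(X_1\ge c)\ge c$. Each ladder step is then at least $c$ with probability at least $c$, and the claim follows. \qed

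\begin{lemma}\label{ballot}
Let $y$ be a label with $n=|y|\ge1$, and let $\xi\in\R^r$.
\begin{itemize}
\item[(i)] Suppose $\sum_ip_i(y)\xi_i^4\le K$, $\sum_ip_i(y)\xi_i^2\ge1/K$, and $\xi\cdot y=b-b'$ with $b,b'\ge0$. Then, with $C=C(K,r)$,
\[
P_y\big(\xi\cdot\gamma_k\le b+K\log(1+\min(k,n-k))\text{ for all }k\big)\le \frac{C(1+b)(1+b')}n .
\]
\item[(ii)] If $\max_i\xi_i\le K$ and $\xi\cdot y=L>0$, then $P_y(\xi\cdot\gamma_k\le L\text{ for all }k)\ge L/(Kn)$.
\end{itemize}
\end{lemma}
\textbf{Proof:} \emph{(i).} We may assume $n\ge4$. By Lemma~\ref{basic}\emph{(iii)} we may treat the first $\lfloor n/4\rfloor$ and the last $\lfloor n/4\rfloor$ letters as independent. Apply Lemma~\ref{rw}\emph{(i)} to the first group with $(\xi,b)$, and to the last group, read backwards, with $(-\xi,b')$. The two drifts are opposite, so the factors $\rho_{\lfloor n/4\rfloor}$ cancel.

\emph{(ii).} This is the cycle lemma. Extend the word periodically, so that the partial sums satisfy $S_{t+n}=S_t+L$ for $t\in\Z$. The running maximum $\sup_{s\le t}S_s$ gains $L$ in each period, in jumps of size at most $K$. It thus equals $S_t$ for at least $L/K$ values of $t$ per period. For each such $t$, the $n$ letters ending at $t$ form a rotation of the word with the required property. Rotations preserve $P_y$. \qed

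\section{Hitting probabilities and the extinction criterion}\label{Crit}

We call $F\subseteq\{1,\dots,r\}$ a \emph{face} if there is $\phi\in\R^d$ with $\phi\cdot s_i=0$ for $i\in F$ and $\phi\cdot s_i>0$ for $i\notin F$. Our results rest on two assumptions:
\begin{itemize}
\item[(A1)] $\E[\,|\vc N|\log^2(1+|\vc N|)\,]<\infty$;
\item[(A2)] $\sum_{i\in F}m_i\ne1$ for every face $F$.
\end{itemize}
The only face of an irreducible walk is $\{1,\dots,r\}$, so \emph{every irreducible supercritical walk satisfies} (A2). Remark~\ref{sharp} and Example~1 show that neither assumption can be dropped.

Let $h(A)=\P_0[Z_n(A)>0\text{ for some }n\ge1]$, and let
\[
\psi(t)=t\log(1+1/t),\qquad\psi(0)=0,\quad\psi(\infty)=1 .
\]
The function $\psi$ is increasing and concave, and $c\min(1,t)\le\psi(t)\le\min(1,\sqrt t)$.

\begin{theorem}\label{hit}
Under (A1) and (A2) there are constants $0<c\le C<\infty$ such that, for every $A\subseteq\Z^d$,
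\[
c\,\psi(w(A))\le h(A)\le C\,\psi(w(A)).
\]
The upper bound does not require (A1).
\end{theorem}

\begin{theorem}\label{test}
Under (A1) and (A2), for every $A\subseteq\Z^d$ and $x\in\Z^d$,
\[
q_x(A)=1\quad\Leftrightarrow\quad w(A-x)<\infty .
\]
If $w(A-x)=\infty$ for all $x$, then $\vc q(A)=\vc q$. In particular, for an irreducible walk, $\vc q(A)=\vc1$ if $w(A)<\infty$, and $\vc q(A)=\vc q\neq\vc1$ if $w(A)=\infty$.
\end{theorem}

We prove both theorems at the level of labels. For $0<\eta\le1$ and a letter $a$, let
\[
\cR_{a,\eta}=\{z\ne0:\ p_a(z)\ge\eta,\ |p_a(z)-m_a|\ge\eta\},\qquad \cR_\eta=\bigcup_a\cR_{a,\eta}.
\]
We call the labels in $\cR_\eta$ \emph{regular}. On $\cR_{a,\eta}$ we have $|\theta_a(z)|\ge c$, which is what makes Lemma~\ref{ballot}\emph{(i)} applicable. The next two propositions are proved in Section~\ref{Reg}. Their constants depend on $\eta$.

\begin{proposition}\label{up}
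For every $B\subseteq\cR_\eta$ we have $\hat h(B)\le C\psi(\omega(B))$.
\end{proposition}

\begin{proposition}\label{low}
Under (A1), for every $B\subseteq\cR_\eta$ we have $\hat h(B)\ge c\psi(\omega(B))$.
\end{proposition}

The role of (A2) is to make the other labels negligible.

\begin{lemma}\label{irr}
Under (A2) there are $\eta>0$, $n_1$ and $C$ such that, for every $A\subseteq\Z^d$, the set $B=\pi^{-1}(A)\setminus\{0\}$ satisfies
\[
g(\{z\in B\setminus\cR_\eta:|z|\ge n_1\})\le C\,\omega(B\cap\cR_\eta).
\]
\end{lemma}
\textbf{Proof:} Suppose $\sum_{i\in F}m_i=1$. Then $F$ is not a face, so by separation the convex hull of $\{s_i:i\notin F\}$ meets the linear span of $\{s_i:i\in F\}$. As the steps are integer vectors, we can fix $\ell=\ell(F)\in\Z^r$ with $\pi(\ell)=0$, with $\ell_i\ge0$ for all $i\notin F$, and with $\ell_a\ge1$ for some $a\notin F$.

Let $\varepsilon$ be small, $\eta=\varepsilon/4$ and $n_1=\lceil2/\varepsilon\rceil$. Take $z\in B\setminus\cR_\eta$ with $n=|z|\ge n_1$, and let $F=\{i:p_i(z)\ge\eta\}$. Each $p_i(z)$ is within $\eta$ of $m_i1_F(i)$. There are finitely many sets $F$, so $\sum_{i\in F}m_i=1$ if $\varepsilon$ is small. Let $t=\lfloor\varepsilon n\rfloor$, and pass from $z$ to $z'=z+t\ell$ by adding $\ell$ repeatedly, one letter at a time. Every intermediate vector $y$ has $|p_i(y)-m_i1_F(i)|\le C\varepsilon$ and is a label. Here and in the next paragraph, constants do not depend on $\varepsilon$.

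Adding the letter $i$ multiplies $g(y)$ by $m_i(|y|+1)/(y_i+1)$. This is at least $m_i$, and at least $c/\varepsilon$ when $i=a$. Removing a letter $i\in F$ multiplies $g(y)$ by $p_i(y)/m_i\ge1/2$. For small $\varepsilon$ we conclude that $g(z')\ge2^tg(z)$, $|z'|\le2n$ and $\eta\le p_a(z')\le m_a-\eta$.

Thus $z'\in B\cap\cR_\eta$ and $g(z)\le2n2^{-\lfloor\varepsilon n\rfloor}\omega(z')$. The triple $(z',n,F)$ determines $z$, so summing over $n$ and $F$ gives the result. \qed

\noindent\textbf{Proof of Theorem \ref{hit}:} With $B$ as in Lemma~\ref{irr}, we have $h(A)=\hat h(B)$ and $w(A)=\omega(B)$. If $B$ contains a label of length less than $n_1$, then both $h(A)$ and $\psi(w(A))$ lie in $[c,1]$. Otherwise Lemma~\ref{irr} gives $\omega(B\cap\cR_\eta)\asymp w(A)$, and the lower bound follows from Proposition~\ref{low}. By Proposition~\ref{up},
\[
h(A)\le\hat h(B\cap\cR_\eta)+\min\{1,g(B\setminus\cR_\eta)\}\le C\psi(w(A)).
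\]
\qed

\noindent\textbf{Proof of Theorem \ref{test}:} By translation we may take $x=0$. Let $B_k=\{z\in B\cap\cR_\eta:|z|\ge k\}$. If $w(A)<\infty$, then $g(B\setminus\cR_\eta)<\infty$ by Lemma~\ref{irr}, and $\hat h(B_k)\to0$ by Proposition~\ref{up}. Hence $q_0(A)=1$. If $w(A)=\infty$, then $\omega(B_k)=\infty$ for all $k$ by Lemma~\ref{irr}, so $1-q_0(A)\ge\lim_k\hat h(B_k)\ge c$.

This constant does not depend on $A$. If $w(A-x)=\infty$ for all $x$, the conditional probability of survival in $A$, given the first $n$ generations, is therefore at least $c$ while the population is alive. By L\'evy's zero-one law, global survival almost surely implies survival in $A$.

Finally, $M^{n+1}(x,y)\ge m_iM^n(x+s_i,y)$ gives $w(A-x)\ge\frac12m_i\,w(A-x-s_i)$. For an irreducible walk, the finiteness of $w(A-x)$ thus does not depend on $x$. \qed

\begin{remark}\label{sharp}\em
Suppose that a face $F$, defined by $\phi$, has $\sum_{i\in F}m_i=1$, and let $A=\{x:\phi\cdot x=0\}$. Then $Z_n(A)$ is a critical Galton-Watson process and $w(A)=\sum_n1/n=\infty$. Yet $q_0(A)=1$, unless $\sum_{i\in F}N_i=1$ almost surely. Hence (A2) is exactly the condition on $M$ under which the test is valid for all offspring laws satisfying (A1).
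\end{remark}

Theorem~\ref{test} says that the range of the process meets the same sets infinitely often as a set of independently chosen sites does. Following Peres \cite{Per}, we can use this to study intersections.

\begin{corollary}\label{inter}
Consider $k\ge1$ independent irreducible supercritical walks on $\Z^d$ satisfying (A1), each conditioned to survive, and let $w_1,\dots,w_k$ be their set functions \eqref{w}. The number of sites of $A$ visited by all $k$ walks is almost surely infinite if
\[
\sum_{x\in A}\ \prod_{l=1}^k\min\{1,w_l(\{x\})\}=\infty,
\]
and almost surely finite otherwise.
\end{corollary}
\textbf{Proof:} Let $k=1$. If $w_1(\{0\})=\infty$, then every site is visited and every term equals one. Otherwise every site has finite weight and is visited finitely often, and the claim is Theorem~\ref{test}. Now let $\Pi_l$ contain each site $x$ independently with probability $\min\{1,w_l(\{x\})\}$. By the case $k=1$ and the Borel-Cantelli lemmas, an independent random set almost surely has an infinite intersection with the $l$th range if and only if it has one with $\Pi_l$. Replace the ranges by the sets $\Pi_l$ one at a time, and apply Borel-Cantelli once more. \qed

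\section{Sets of regular labels}\label{Reg}

Except in the last step of the proof of Proposition~\ref{low}, the constants in this section depend only on $r$, on $\eta$, on positive upper and lower bounds for the $m_i$ and, in Section~\ref{seclow}, on an upper bound for the expectation in (A1).

Both proofs use the same barrier. Suppose $B\subseteq\cR_\eta$ has $\omega(B)=e^{-L}$ with $L\ge1$. Let $\sigma=r+2$ and
\[
V=\{x:H(x)>L+\sigma\log(1+|x|)\}.
\]
There are at most $(1+n)^{r-1}$ labels of length $n$, so Lemma~\ref{basic}\emph{(i)} gives
\begin{equation}\label{V}
\omega(V)\le g(V)\le e^{-L}/2 .
\end{equation}
Let $z\in B\setminus V$ and $n=|z|$. Since $\omega(z)\le e^{-L}$, the same lemma gives $|H(z)-L|\le\sigma\log(1+n)$. With $\theta=\theta(z)$, define
\[
\xi_i=\theta_i-\frac{H(z)-L}{n},\qquad D(x)=L-\xi\cdot x=\xi\cdot(z-x).
\]
We call $D(x)$ the \emph{depth} of $x$; it depends on $z$. Because $\log(1+t)/t$ is decreasing,
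\begin{equation}\label{close}
|\theta\cdot y-\xi\cdot y|\le\sigma\log(1+|y|),\qquad0\le y\le z .
\end{equation}
We fix a constant $n_0\ge2/\eta$ so large that, if $z\in\cR_{a,\eta}$ and $n\ge n_0$, then $|\xi_i-\theta_i|\le1$ for all $i$ and $|\xi_a|\ge c$.

\subsection{The upper bound}

\noindent\textbf{Proof of Proposition \ref{up}:} We may assume $\omega(B)=e^{-L}$ with $1\le L<\infty$. By \eqref{V} it suffices to prove the following for each $z\in B\setminus V$: the probability that some individual has label $z$ and no ancestral label in $V$ is at most $CL\omega(z)$. For $n<n_0$ this follows from $g(z)=n\omega(z)$. Let $n\ge n_0$ and $z\in\cR_{a,\eta}$.

Along a path $\gamma$ to $z$ that avoids $V$ we have $D(\gamma_i)\ge-2\sigma\log(1+i)$, by Lemma~\ref{basic}\emph{(i)} and \eqref{close}. Let $k$ be the first index greater than $n/2$ with $D(\gamma_k)\le-2\sigma\log(1+n-k)$. It exists because $D(z)=0$. Write $x=\gamma_k$, $j=n-k$ and $b=\xi\cdot x$. Then
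\[
\xi\cdot\gamma_i\le L+2\sigma\log(1+\min(i,n-i))\quad(i<k),\qquad b\ge L+2\sigma\log(1+j).
\]
The case $i=k-1$ and \eqref{mom} give $b\le CL(1+j)$. Since $\min(i,n-i)\le j+\min(i,k-i)$, we also obtain
\begin{equation}\label{ev}
\xi\cdot\gamma_i\le b+2\sigma\log(1+\min(i,k-i)),\qquad 0\le i\le k .
\end{equation}

We bound the expected number of ancestors of this kind. For fixed $x$, the event \eqref{ev} has $P_x$-probability at most $CL(1+j)/n$. This is trivial if $j>\eta n/2$. Otherwise $p(x)\le2p(z)$ and $p_a(x)\ge\eta/2$, and Lemma~\ref{ballot}\emph{(i)} applies with $b'=0$. By Lemma~\ref{basic}\emph{(ii)} and \eqref{close},
\[
g(x)\le Cg(z)e^{D(x)}(1+j)^\sigma\le Cg(z)(1+j)^{-\sigma}.
\]
For each $j$ there are at most $(1+j)^{r-1}$ choices of $x$. The expected number is therefore at most $CL\omega(z)\sum_j(1+j)^{r-\sigma}\le CL\omega(z)$. \qed

\subsection{Thin sets}

Fix a letter $a$. A subset of $\Z^r$ is \emph{thin} if it meets each line parallel to $e_a$ at most once. Translates of thin sets are thin.

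Let $z\in\cR_{a,\eta}$ and $n=|z|$. A label $y\le z$ is \emph{typical for $z$} if $y\ne0$ and
\[
|p_a(y)-p_a(z)|\le\eta/2,\qquad\sum_ip_i(y)\theta_i(z)^4\le1+2\sum_ip_i(z)\theta_i(z)^4 .
\]
Such a label lies in $\cR_{a,\eta/2}$. Let $\beta_z(y)=1/|y|$ if $y$ is typical for $z$, and $\beta_z(y)=1$ otherwise. If $|y|\le\eta n/4$ then $z-y$ is typical, and so
\begin{equation}\label{long}
\beta_z(z-y)\le C(1+|y|)/n,\qquad0\le y\le z .
\end{equation}
For $0\le x\le z$ let $j(x)=\min(|x|,n-|x|)$ and $J(x)=1+j(x)$. We call $x$ \emph{central} if both $x$ and $z-x$ are typical. We have
\begin{equation}\label{central}
P_z(\gamma_k\text{ is not central})\le C(1+\min(k,n-k))^{-4}.
\end{equation}
Indeed, if the shorter piece of the path is typical, then so is the longer one. By Lemma~\ref{basic}\emph{(iii)} we may treat the letters of the shorter piece as independent, and \eqref{central} follows from \eqref{mom} and Markov's inequality for eighth moments.

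\begin{lemma}\label{thin}
For every $z\in\cR_{a,\eta}$ and every thin set $T$,
\[
\sum_{x\in T,\ 0\le x\le z}f_z(x)\,\beta_z(x)\,\beta_z(z-x)\,J(x)^{1/3}\le\frac C{|z|} .
\]
\end{lemma}
\textbf{Proof:} By \eqref{long} we always have $\beta_z(x)\beta_z(z-x)\le CJ(x)/n$. By \eqref{central}, the labels that are not central thus contribute at most $C/n$.

Let $x$ be central and $j=j(x)$. Then $\beta_z(x)\beta_z(z-x)\le2/(nj)$, and both $y=x$ and $y=z-x$ have $y_a\ge\eta j/2$. For integers $0\le t\le\sqrt{\eta j}/2$,
\[
\frac{g(y+te_a)\,g(y-te_a)}{g(y)^2}\ge\frac{(y_a!)^2}{(y_a+t)!\,(y_a-t)!}\ge1-\frac{t^2}{y_a}\ge\frac12 .
\]
By \eqref{f} we get $f_z(x+te_a)f_z(x-te_a)\ge f_z(x)^2/4$, and hence $f_z(x+te_a)+f_z(x-te_a)\ge f_z(x)$. Summing over $t$, and using $J(x\pm te_a)\le2J(x)$, gives
\[
f_z(x)J(x)^{-2/3}\le C\sum_{|t|\le\sqrt{\eta j}/2}f_z(x+te_a)\,J(x+te_a)^{-7/6}.
\]
Since $T$ is thin, the points $x+te_a$ with $x\in T$ are all distinct. Since $f_z$ sums to one over the labels of each length, the central labels contribute at most
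\[
\frac Cn\sum_{k=0}^n(1+\min(k,n-k))^{-7/6}\le\frac Cn .
\]
\qed

\subsection{The lower bound}\label{seclow}

We bound $\hat h(B)$ from below by a sum over paths that are penalised according to the hitting probability itself. Representations of this kind are used in \cite{Br83} and, for critical walks, in \cite{Zhu1}. Let
\[
\kappa(t)=\E[\,|\vc N|\min(1,t|\vc N|)\,],\qquad 0\le t\le1 .
\]
This function is bounded, non-decreasing and concave. Assumption (A1) gives
\begin{equation}\label{kappa}
\sum_{l\ge0}(1+l)\,\kappa(e^{-l/4})\le C .
\end{equation}
It also gives $\E[N_i;N_i>t]\le C/\log^2(1+t)$, so that $\P(N_i\ge1)\ge c$. In particular, $\hat h(\{z\})\ge c^{|z|}$ for every $z$.

\begin{lemma}\label{FK}
Let $u(x)$ be the probability that an individual with label $x$, or one of its descendants, has its label in $B$. Then
\[
\hat h(B)\ge\frac12\sum_{z\in B}g(z)\,E_z\exp\Big(-C\sum_{x\in\gamma}\kappa(u(x))\Big).
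\]
\end{lemma}
\textbf{Proof:} It suffices to iterate the inequality
\begin{equation}\label{step}
u(x)\ge\tfrac12\,1_B(x)+e^{-C\kappa(u(x))}\sum_im_iu(x+e_i).
\end{equation}
For $x\in B$ it holds for any $C\ge1$, because $u(x)=1$ and $\kappa(1)=\sum_im_i$. For $x\notin B$ let $t=\max_iu(x+e_i)$ and $Y=\sum_iN_iu(x+e_i)\le t|\vc N|$. Then $\E Y\asymp t$ and $u(x)\ge ct$, so $\kappa(t)\le C\kappa(u(x))$ by concavity. Moreover
\[
u(x)\ge\E[1-e^{-Y}]\ge\E Y-\E[Y\min(1,Y)]\ge\E Y-t\kappa(t).
\]
Hence $u(x)\ge\max\{c,1-C\kappa(u(x))\}\,\E Y$, which implies \eqref{step}. \qed

\noindent\textbf{Proof of Proposition \ref{low}:} In Steps 1 to 3 we suppose that $B\subseteq\cR_{a,\eta}$ is finite with $\omega(B)=e^{-L}$ and $L\ge1$, and we prove that $\hat h(B)\ge cLe^{-L}$. We may assume that all labels in $B$ have length at least $n_0$, since otherwise $\hat h(B)\ge c$.

\medskip
\emph{Step 1: passing to a thin subset.} By \eqref{V}, removing $V$ from $B$ costs at most half of its weight. Next,
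\[
\frac{\omega(z+e_a)}{\omega(z)}=\frac{m_a}{p_a(z)+1/|z|}.
\]
For $|z|\geq n_0$ this ratio is at least $1+c$ where $p_a(z)\le m_a-\eta$, and at most $1-c$ where $p_a(z)\ge m_a+\eta$. On a line parallel to $e_a$ both regions are intervals, because $p_a$ is monotone along the line. The heaviest point of $B$ on the line therefore carries a fixed fraction of the weight of $B$ on that line. We keep only these points. From now on $B$ is thin and disjoint from $V$, and $ce^{-L}\le\omega(B)\le e^{-L}$.

\medskip
\emph{Step 2: reduction to a first moment.} For $z\in B$, let $\cB_z$ be the event that $D\ge0$ along the whole path $\gamma$. Consider the measure $\sum_{z\in B}g(z)P_z(\,\cdot\,\cap\cB_z)$ on paths. By Lemma~\ref{ballot}\emph{(ii)} its total mass is at least $cL\omega(B)\ge cLe^{-L}$. Let
\[
Q(z,x)=g(z)P_z(\cB_z,\ x\in\gamma).
\]
By Lemma~\ref{FK} and Jensen's inequality for the normalised measure, it is enough to prove
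\begin{equation}\label{goal}
\sum_{z\in B}\sum_xQ(z,x)\,\kappa(u(x))\le CLe^{-L}.
\end{equation}

We abbreviate $n=|z|$, $D=D(x)$ and $J=J(x)$. Only labels $x\le z$ with $D\ge0$ contribute. Given $x\in\gamma$, Lemma~\ref{ballot}\emph{(i)} shows that the depth stays non-negative on the first and on the second piece of the path with probabilities at most
\begin{equation}\label{pieces}
CL(1+D)\beta_z(x)\qquad\text{and}\qquad C(1+D)\beta_z(z-x),
\end{equation}
respectively. The bound is trivial for a piece that is not typical. Hence
\begin{equation}\label{Q}
Q(z,x)\le CL(1+D)^2\,g(x)\beta_z(x)\,g(z-x)\beta_z(z-x).
\end{equation}

We now bound $u(x)$. Apply Proposition~\ref{up} to the set of those labels $z'-x$, $z'\in B$, that are typical for $z'$, and the first moment bound to the others. As $\psi(t)\le\sqrt t$ and $\min(1,t)\le\sqrt t$, this gives
\[
u(x)^2\le CU(x),\qquad U(x):=\sum_{z'\in B,\ z'\ge x}g(z'-x)\,\beta_{z'}(z'-x).
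\]
If $u(x)>e^{-D/4}$, then $Ce^{D/2}U(x)\ge1$. Since $\kappa$ is bounded and non-decreasing,
\begin{equation}\label{three}
\kappa(u(x))\le C\,1\{D\le J^{1/12}\}+\kappa(e^{-D/4})+Ce^{D/2}U(x)\,1\{D>J^{1/12}\}.
\end{equation}

\medskip
\emph{Step 3: the three terms of \eqref{three}.} For $z\in B$ and $l\in\N_0$, let $T_l=\{x:l\le D(x)<l+1\}$. Since $|\xi_a|\ge c$, this is a union of at most $C$ thin sets.

\emph{First term.} If $x\in T_l$ and $D\le J^{1/12}$, then $(1+D)^2\le16J^{1/3}(1+l)^{-2}$. By \eqref{Q}, \eqref{f} and Lemma~\ref{thin}, such labels contribute at most $CL\omega(z)(1+l)^{-2}$. The sum over $l$ and $z$ is at most $CLe^{-L}$.

\emph{Second term.} In view of \eqref{kappa}, it suffices to show that
\begin{equation}\label{green}
\sum_{x\in T_l}P_z(\cB_z,\ x\in\gamma)\le CL(1+l)/n .
\end{equation}
If $x$ is not central, we apply \eqref{pieces} and \eqref{long} to the longer piece only. The summand is at most $CL(1+l)f_z(x)J/n$, and \eqref{central} bounds the sum.

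If $x$ is central and $|x|\le n/2$, the second piece gives a factor $C(1+l)/n$. What remains is at most the expected number of visits to $T_l$ up to time $n/2$ and before the depth, started from $L$, becomes negative. This is at most $CL$, by Lemmas~\ref{basic}\emph{(iii)} and \ref{rw}\emph{(ii)}.

If $x$ is central and $|x|>n/2$, the first piece gives a factor $CL(1+l)/n$. We read the second piece backwards, so that the depth starts from $0$. The same two lemmas bound the expected number of visits by $C$. This proves \eqref{green}.

\emph{Third term.} Let $\varepsilon_J=J^{\sigma+2}\exp(-J^{1/12}/4)$, so that $\sum_{y\in\N_0^r}\varepsilon_{1+|y|}\le C$. We consider only pairs $(z,x)$ with $D>J^{1/12}$.

Suppose first that $|x|\le n/2$, so that $J=1+|x|$. From $g(x)g(z'-x)\le g(z')$ and \eqref{long} we get $g(x)U(x)\le CJe^{-L}$. From Lemma~\ref{basic}\emph{(ii)}, \eqref{close} and \eqref{long} we get
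\[
g(z-x)\beta_z(z-x)\le CJ^{\sigma+1}e^{L-D}\omega(z).
\]
By \eqref{Q}, it follows that $Q(z,x)e^{D/2}U(x)\le CL\varepsilon_J\,\omega(z)$. The sum over $x$ and $z$ is at most $CLe^{-L}$.

Suppose next that $|x|>n/2$, and let $y=z-x$, so that $J=1+|y|$. We have $g(y)\le J^\sigma e^{-D}$ by Lemma~\ref{basic}\emph{(i)} and \eqref{close}, and $\beta_z(x)\le CJ/|x|$ by \eqref{long}. Hence
\[
Q(z,x)e^{D/2}U(x)\le CL\,\varepsilon_{1+|y|}\,\omega(x)U(x).
\]
Fix $y$ and sum over $z\in B$, so that $x$ runs through a subset of the thin set $B-y$. Since $1/|x|\le\beta_{z'}(x)$, exchanging the sums and applying Lemma~\ref{thin} to each $z'$ gives
\[
\sum_{x}\omega(x)U(x)\le\sum_{z'\in B}g(z')\sum_{x\in B-y,\ 0\le x\le z'}f_{z'}(x)\beta_{z'}(x)\beta_{z'}(z'-x)\le C\omega(B).
\]
The sum over $y$ is again at most $CLe^{-L}$. This proves \eqref{goal}.

\medskip
\emph{Step 4: general sets.} Let $B\subseteq\cR_\eta$ be non-empty. If $\omega(B)\le1/e$, we apply Steps 1 to 3 to a finite subset of some $B\cap\cR_{a,\eta}$ with weight at least $\omega(B)/(2r)$. If $\omega(B)>1/e$ but no single label has weight above $1/e$, we first pass to a subset with weight in $[1/(2e),1/e]$. It remains to show that $\hat h(\{z\})\ge c$ when $z\in\cR_\eta$ and $\omega(z)>1/e$. We may assume that $n=|z|$ is large.

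Choose $s\in(0,1)$ with $s^n\omega(z)=1/e$, and let $\delta=\min\{1/2,\eta/(2\max_im_i)\}$. If $s\ge1-\delta$, delete each child, with its descendants, independently with probability $1-s$. The resulting process has means $sm_i$. For this process $z$ has weight $1/e$ and lies in $\cR_{\eta/2}$. Steps 1 to 3 apply with constants that do not depend on $s$, and give $\hat h(\{z\})\ge c$.

If $s<1-\delta$, then $H(z)\le-\log\omega(z)\le1-\delta n\le-\delta n/2$. Fix a large integer $K$, let $k=\lfloor n/K\rfloor$, and split $z$ into the blocks $y_l=\lfloor lz/k\rfloor-\lfloor(l-1)z/k\rfloor$, $1\le l\le k$, rounding entrywise. Then $K-r\le|y_l|\le2K+r$, and $p(y_l)$ is within $C/K$ of $p(z)$. The ratio $H(y)/|y|$ is a uniformly continuous function of $p(y)$. By Lemma~\ref{basic}\emph{(i)} we can thus choose $K$, independently of $z$, so that $g(y_l)\ge2$ for all $l$.

Let $G_y$ be the generating function of the number of individuals with label $y$. Only finitely many blocks $y$ can occur, and each has $G_y'(1)\ge2$. Hence there is $t<1$ with $G_y(t)\le t$ for all of them. Counting only the lines of descent through $y_1,\,y_1+y_2,\dots$ gives
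\[
1-\hat h(\{z\})\le G_{y_1}\circ\dots\circ G_{y_k}(0)\le t .
\]
\qed

\section{Illustrations}\label{Ill}

The theorems reduce questions about extremal individuals to first moment computations, as the next two examples show.

\paragraph{Example 1}
Consider a supercritical walk on $\Z$ satisfying (A1). Suppose that $m_i<1$ for the largest step and $m_i\ne1$ for the smallest. The associated space-time walk then satisfies (A2). Let $\Lambda(t)=\log\sum_im_ie^{ts_i}$, let $\lambda>0$ solve $\lambda\Lambda'(\lambda)=\Lambda(\lambda)$, and let $v=\Lambda'(\lambda)$. Exponential tilting and the local limit theorem give, for large $n$,
\begin{equation}\label{LD}
\E Z_n([vn+y,\infty))\asymp n^{-1/2}e^{-\lambda y},\qquad|y|\le\sqrt n .
\end{equation}
Let $R_n$ be the rightmost position in generation $n$, and let $b_n=vn-\frac3{2\lambda}\log n$. Theorem~\ref{hit} recovers Bramson's correction and the familiar tail $\P(R_n\ge b_n+y)\asymp ye^{-\lambda y}$ for $1\le y\le\sqrt n$.

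Now take any infinite $I\subseteq\N$ and any function $f(n)=O(\log n)$. By \eqref{LD}, convergence of the series below is unaffected by moving the starting point in space-time. Theorem~\ref{test} shows that, almost surely on survival,
\[
\lambda(R_n-vn)\ge f(n)-\tfrac12\log n\ \text{ for infinitely many }n\in I
\quad\Leftrightarrow\quad\sum_{n\in I}\frac{e^{-f(n)}}n=\infty .
\]
For $I=\N$ and $f$ increasing to infinity, this is Hu's test \cite{Hu}. Here neither $f$ nor $I$ needs any regularity. For instance, with $\alpha(I)=\inf\{t:\sum_{n\in I}n^{-t}<\infty\}$, almost surely on survival
\[
\limsup_{n\in I}\frac{\lambda(R_n-vn)}{\log n}=\alpha(I)-\frac32 .
\]
This interpolates between the constants $-1/2$ and $-3/2$ of \cite{HS}.

The same example shows that (A1) is needed. Suppose that it fails, the means remaining finite. For an individual $\iota$ of generation $k$ at position $x$, let $V_\iota=\lambda(vk-x)$. Chen \cite{Chen} proved a necessary and sufficient condition for the derivative martingale $\sum_\iota V_\iota e^{-V_\iota}$ to have a non-zero limit. For bounded steps that condition is (A1), so here the limit is zero almost surely. It is also classical that $\min_\iota V_\iota\to\infty$ (see \cite{AS}). Let $\mathcal F_k$ be the history up to generation $k$. The upper bound of Theorem~\ref{hit} and \eqref{LD} give
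\[
\limsup_{n\to\infty}\P(R_n\ge b_n\mid\mathcal F_k)\le C\sum_\iota\psi(e^{-V_\iota})\longrightarrow0\qquad(k\to\infty).
\]
Hence $\P(R_n\ge b_n)\to0$. For a sufficiently sparse infinite set $I$, the space-time set $A=\bigcup_{n\in I}\{n\}\times[b_n,\infty)$ thus has $q_0(A)=1$, although $w(A)=\infty$.

\paragraph{Example 2}
Consider an irreducible supercritical walk on $\Z^d$, $d\ge2$, satisfying (A1). Let $\Lambda(\phi)=\log\sum_im_ie^{\phi\cdot s_i}$, and suppose that the drift is strong enough that $\min\Lambda<0$, so that $\vc q\neq\tilde{\vc q}=\vc1$. The set $\Theta=\{\Lambda\le0\}$ is compact and convex, and does not contain the origin. Let $\chi(x)=\max_{\phi\in\Theta}\phi\cdot x$. After tilting by a boundary point of $\Theta$, the theorem of Ney and Spitzer \cite{NS} gives
\[
G(x):=\sum_nM^n(0,x)\asymp\|x\|^{-(d-1)/2}e^{-\chi(x)},\qquad x\ne0 .
\]
The terms with $n<c\|x\|$ vanish. Since $M^n(0,x)\le e^{C\|x\|-cn}$, those with $n>C'\|x\|$ sum to at most $G(x)/2$ when $C'$ is large. Therefore $w(\{x\})\asymp G(x)/\|x\|$, and
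\[
\vc q(A)=\vc q\quad\Leftrightarrow\quad\sum_{x\in A\setminus\{0\}}\|x\|^{-(d+1)/2}e^{-\chi(x)}=\infty,
\]
while $\vc q(A)=\tilde{\vc q}$ otherwise.

Take $A=\{\chi\ge0\}$, the complement of the open cone in which $G$ grows exponentially. Choose $y\in\Z^d$ with $\phi\cdot y>0$ on $\Theta$, so that $c\le\chi(x+y)-\chi(x)\le C$. A coset of $\Z y$ at distance $R$ from the origin contributes an amount of order $(1+R)^{-(d+1)/2}$ to the series, and the number of cosets within distance $R$ is of order $R^{d-1}$. The series thus converges if and only if $d<3$. In the plane, a surviving population is eventually confined to the cone. In dimension three or more, it has members outside the cone infinitely often.

\medskip

Our proofs use a finite set of steps and a single phase. We expect the conclusions to hold more widely, and in particular on the homogeneous multidimensional analogues of the strips in \cite{BH}.

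\begin{conjecture}
Theorems \ref{hit} and \ref{test} hold for every irreducible supercritical branching random walk on $\Z^d\times\{1,\dots,k\}$ that is invariant under translations of $\Z^d$, has a bounded number of children per individual, and whose mean displacement measures have all exponential moments.
\end{conjecture}

\end{document}
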